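\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bx}{\square}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\eps}{\varepsilon}

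\title{An elementary approach to the aspherical parameters of the groups $G(m,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the complex reflection groups $G(m,p,n)$ with $n\geq3$, we determine all parameters at which the symmetrizer fails to generate the rational Cherednik algebra as a two-sided ideal. This aspherical locus is an explicit finite union of affine subspaces of codimension one and two. Components of codimension two do occur, so the aspherical locus of a rational Cherednik algebra need not be a union of hyperplanes. For $G(20,10,3)$ it has an isolated point. The case $p=1$ is a theorem of Dunkl and Griffeth. One step of the proof uses the interpolation identity by which van Horssen and van Pruijssen construct non-symmetric shift operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The rational Cherednik algebra $H_c$ of a complex reflection group $W$ is generated by the group, the coordinate functions, and the Dunkl operators \cite{DO03,EG02}. If $e$ denotes the symmetrizer of $W$, then $eH_ce$ is called the spherical subalgebra. Taking invariants is an equivalence between the module categories of these two algebras precisely when $H_ceH_c=H_c$. The parameters at which this fails are called \emph{aspherical}. They are the obstruction to shift functors being equivalences \cite{GS05}, and they are exactly the parameters at which $eH_ce$ has infinite global dimension \cite[Thm.5.5]{Eti12}.

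The aspherical parameters of the symmetric group were found by Gordon and Stafford \cite{GS05} and by Bezrukavnikov and Etingof \cite{BE09}, who also developed the general theory. Dunkl and Griffeth \cite{DG10} then treated $G(m,1,n)$ by computing the norms of generalized Jack polynomials. In both cases the aspherical locus is a finite union of hyperplanes. The same shape was conjectured by Etingof for wreath products \cite[Conj.5.3]{Eti12}, and by Bezrukavnikov and Losev for the analogous locus of quantized quiver varieties \cite[\S9]{BL21}. For an arbitrary complex reflection group, the locus is known to be \emph{contained} in finitely many hyperplanes, see the appendix of \cite{BET24}. This raises the question of whether it is always a union of hyperplanes.

The groups $G(m,p,n)$ are a natural test. A module of the algebra of $G(m,1,n)$ has no invariants under $G(m,p,n)$ when it avoids $p$ linear characters at once, and it may avoid different characters for different reasons. The paper \cite{DG10} contains a corollary on these groups, deduced from the case $p=1$. We do not use that corollary and have not compared it with our results term by term. Theorem \ref{thm:b} shows, however, that any description of the locus by a list of hyperplanes has to be amended for $p>1$.

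\subsection{Main results}
Put $\ell=m/p$. A parameter for $G(m,p,n)$ is a pair $c=(k,\phi)$, where $k\in\bbC$ and $\phi:\bbZ\to\bbC$ satisfies
\[
\phi(0)=0,\qquad \phi(r+\ell)=\phi(r)+1/p .
\]
Here $k$ is the multiplicity of the transpositions, and $\phi$ encodes the multiplicities of the diagonal reflections, see Section \ref{sec:algebras}. For $n\geq3$, every parameter has this form. For integers $j$ and $b<r$, we write
\[
N_j(b,r)=\big|[b,r)\cap(j+m\bbZ)\big| .
\]

\begin{definition}
A \emph{block} is a quadruple of integers $(b,r;a,d)$ with $b<r$, $b\not\equiv r \pmod m$, and $a,d\geq1$. Its \emph{endpoints} are $b$ and $r$, and its \emph{area} is $ad$. The block is \emph{resonant} at $c$ if
\[
\phi(r)-\phi(b)+k(d-a)=0,
\]
and it \emph{excludes} $j\in\bbZ$ if $N_j(b,r)<a$. A family of blocks \emph{covers} if every $j\in\ell\bbZ$ is excluded by one of its members.
\end{definition}

A resonant block should be pictured as a Young diagram with $a$ rows and $d$ columns that is trapped between $b$ and $r$. Our first result describes the locus completely.

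\begin{alphtheorem}[See Propositions \ref{prop:necessary} and \ref{prop:sufficient}]\label{thm:a}
The parameter $c=(k,\phi)$ is aspherical for $G(m,p,n)$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $k=N/M$ for integers $1\leq N<M\leq n$;
\item there is a covering family of resonant blocks, of total area at most $n$, whose endpoints are pairwise incongruent modulo $m$;
\item there are two resonant blocks $(b,r;a,d)$ and $(r,r';d,a)$ that cover, with $\min(a,d)=1$ and $2ad+1\leq n$.
\end{enumerate}
\end{alphtheorem}

For $p=1$, a covering family contains a block that covers by itself, and we recover \cite[Thm.3.4]{DG10}. The Weyl groups of type $D_n$ are worked out in Example \ref{exa:D}. Our second result answers the question above in the negative.

\begin{alphtheorem}[See Section \ref{sec:properties}]\label{thm:b}
Every irreducible component of the aspherical locus of $G(m,p,n)$, $n\geq3$, is an affine subspace of codimension one or two. There is a component of codimension two for $G(4p,p,n)$ whenever $p\geq4$ and $n\geq3$ is odd. For the two-parameter group $G(20,10,3)$, the locus has an isolated point.
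\end{alphtheorem}

Lemma \ref{lem:transfer} uses an identity from the construction of non-symmetric shift operators in \cite{vHvP26}. There, an eigenfunction is symmetrized and then brought back to a single weight by an interpolation polynomial. The resulting operator depends on the weight. It is replaced by one that does not and that agrees with it on a Zariski-dense set, which then gives control of the degenerate weights as well. Section \ref{sec:detecting} has similar steps with the trivial character, where the outcome is an element of the ideal generated by the symmetrizer. This yields a product formula that detects invariants at every parameter.

The product formula is equivalent to the norm formula \cite[Thm.3.1]{DG10}. We derive it in a form in which each factor points to a rectangle in a Young diagram. The new steps are the simultaneous analysis of $p$ such products and the construction of modules that realize all the resulting cases.

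\subsection{Structure}
Section \ref{sec:background} fixes notation and introduces the interpolation polynomial. Section \ref{sec:detecting} proves the product formula, first for fixed generic weights and then in general, and deduces that the conditions of Theorem \ref{thm:a} are necessary. Section \ref{sec:modules} shows that they are sufficient. Theorem \ref{thm:b} and the examples are in Section \ref{sec:properties}.

\section{Background on rational Cherednik algebras}\label{sec:background}

\subsection{Preliminaries on the groups and their algebras}\label{sec:algebras}
The group $G=G(m,1,n)$ is generated by the symmetric group $S_n$ and diagonal reflections $t_1,\dots,t_n$ of order $m$. Its subgroup $W=G(m,p,n)$ consists of the elements $t_1^{u_1}\cdots t_n^{u_n}w$ with $w\in S_n$ and $p\mid\sum u_i$. Let $s_{ii'}$ be the transpositions, $s_i=s_{i,i+1}$, and $\zeta=e^{2\pi\sqrt{-1}/m}$. For $r\in\bbZ/m\bbZ$, let $\epsilon_{i,r}$ be the idempotent of $\langle t_i\rangle$ on which $t_i$ acts by $\zeta^r$, and put $P^u_{ii'}=\sum_r\epsilon_{i,r+u}\epsilon_{i',r}$.

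Let $\calP$ be the affine space of pairs $c=(k,\phi)$ with $\phi(0)=0$ and $\phi(r+m)=\phi(r)+1$. The rational Cherednik algebra $H$ of $G$ is generated by $\bbC[x_1,\dots,x_n]$, $\bbC[y_1,\dots,y_n]$, and $G$. The group $S_n$ permutes the variables, conjugation by $t_i$ multiplies $x_i$ by $\zeta$ and $y_i$ by $\zeta^{-1}$ and fixes the other variables, and
\[
[y_i,x_i]=\sum_r\big(\phi(r+1)-\phi(r)\big)\epsilon_{i,r}+k\sum_{i'\neq i}s_{ii'}P^0_{ii'},\qquad
[y_i,x_{i'}]=-k\,s_{ii'}P^1_{ii'}\quad(i\neq i').
\]
After rescaling the $y_i$ by $m$, this is the algebra of \cite{DG10} with $c_0=-k$.

Let $\calP_p\subset\calP$ be the subspace on which $\phi(r+\ell)=\phi(r)+1/p$. For $c\in\calP_p$, the commutators above lie in $\bbC W$. The variables and $W$ then generate the rational Cherednik algebra $H_W$ of $W$, and $H=\bigoplus_{u=0}^{p-1}t_1^uH_W$. The symmetrizer of $W$ is the sum of the idempotents
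\[
e_j=\frac1{n!}E\,\epsilon_{1,j}\cdots\epsilon_{n,j},\qquad j\in\ell\bbZ/m\bbZ,\qquad\text{where } E=\sum_{w\in S_n}w .
\]
We use the same formula to define $e_j$ for every $j\in\bbZ$.

\subsection{Standard modules}
The irreducible $G$-modules $S^{\bmu}$ are indexed by multipartitions $\bmu=(\mu^b)_{b\in\bbZ/m\bbZ}$ of $n$. A box in row $\rho$ and column $\kappa$ has content $\kappa-\rho$. The module $S^{\bmu}$ has Young's basis, indexed by standard tableaux. If the entry $i$ lies in a box $\bx\in\mu^b$, then $t_i$ acts on the basis vector by $\zeta^b$ and $\sum_{i'<i}s_{ii'}P^0_{ii'}$ acts by $\ct(\bx)$.

The standard module $\Delta(\bmu)=\bbC[x]\otimes S^{\bmu}$ is induced from $S^{\bmu}$ with the $y_i$ acting by zero. The linear anti-involution of $H$ that fixes all $t_i$ and $s_i$ and exchanges $x_i$ with $y_i$ gives rise to a symmetric contravariant form $(\cdot,\cdot)$ on $\Delta(\bmu)$ for which Young's basis is orthonormal. This form depends polynomially on $c$. The quotient by its radical is the simple module $L(\bmu)$, and every simple object of category $\calO$ arises in this way \cite{GGOR03}. In particular,
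\begin{equation}\label{eq:closed}
\{c\in\calP\mid e_jL(\bmu)=0\}\ \text{ is Zariski closed},
\end{equation}
since it is the set on which the form vanishes on $e_j\Delta(\bmu)$.

We need three results of Bezrukavnikov and Etingof.

\begin{theorem}[{\cite[Thm.4.1, Cor.4.2]{BE09}}]\label{thm:BE}\leavevmode
\begin{enumerate}[(a)]
\item A parameter is aspherical if and only if category $\calO$ contains a non-zero module without invariants.
\item A parameter is aspherical if its restriction to the stabilizer of some point is aspherical.
\item For $S_n$, the aspherical values are $k=N/M$ with $1\leq N<M\leq n$.
\end{enumerate}
\end{theorem}

Inducing from $H_W$ to $H$ preserves the absence of $W$-invariants, because the symmetrizer of $W$ commutes with $t_1$. Thus (a) gives, for $c\in\calP_p$,
\begin{equation}\label{eq:reduction}
c\text{ is aspherical for }W\iff\text{there is a $\bmu$ with } e_jL(\bmu)=0\text{ for all }j\in\ell\bbZ .
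\end{equation}

\subsection{Dunkl--Opdam operators}
The operators
\[
z_i=x_iy_i+k\sum_{i'<i}s_{ii'}P^0_{ii'}
\]
commute with each other and with $t_1,\dots,t_n$ \cite{DO03}, and all of these are self-adjoint. A \emph{weight} is a joint eigenvalue of this family. The operators $\Phi=x_1s_1\cdots s_{n-1}$ and $\Psi=s_{n-1}\cdots s_1y_1$ are adjoint to each other, and together with $G$ they generate $H$. The element $s_i$ commutes with $z_{i'}$ for $i'\neq i,i+1$, and for $i<n$ we have the standard relations (cf.~\cite{Gri10})
\begin{equation}\label{eq:relations}
\begin{gathered}
z_{i+1}s_i=s_iz_i+kP^0_{i,i+1},\qquad z_{i+1}\Phi=\Phi z_i,\qquad t_{i+1}\Phi=\Phi t_i,\qquad t_1\Phi=\zeta\Phi t_n,\\
\Phi\Psi=z_1,\qquad \Psi\Phi=z_n+\sum_r\big(\phi(r+1)-\phi(r)\big)\epsilon_{n,r}.
\end{gathered}
\end{equation}

We record weights as positions of boxes on a line, in the spirit of \cite{Web19}. Fix $\bmu$ and an integer representative $b$ for the label of each component. The \emph{charge} of a box $\bx\in\mu^b$ is
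\[
\theta(\bx)=\phi(b)-k\,\ct(\bx).
\]
Consider maps $\tau$ from the boxes of $\bmu$ to $\bbR$. A \emph{configuration} is a chamber of the arrangement of hyperplanes $\tau(\bx)\in\bbZ$ and $\tau(\bx)-\tau(\bx')\in\bbZ$, and a \emph{move} is the passage across one hyperplane. In a configuration, we number the boxes $\bx_1,\dots,\bx_n$ by increasing fractional part of $\tau$. We say that $\bx_i$ occupies \emph{slot} $i$ and has \emph{position} $r_i=\lfloor\tau(\bx_i)\rfloor$. The weight of the configuration is
\[
t_i=\zeta^{r_i},\qquad z_i=\phi(r_i)-\theta(\bx_i).
\]

Let $\calC$ be the set of configurations in which $\tau>b$ on each $\mu^b$ and $\tau$ increases along rows and down columns. Those in which every box of every $\mu^b$ has position $b$ are called \emph{lowest}. They correspond to the vectors of Young's basis. In this notation, \cite[Thm.5.1]{Gri10} reads as follows.

\begin{theorem}\label{thm:weights}
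For every $c\in\calP$, the generalized weights of $\Delta(\bmu)$, counted with multiplicity, are the weights of the configurations in $\calC$.
\end{theorem}

Moves are realized by intertwiners.

\begin{lemma}\label{lem:moves}
Let $f$ be a vector in $\Delta(\bmu)$ or $L(\bmu)$ that has the weight of a configuration.
\begin{enumerate}[(a)]
\item The vector $\Phi f$ has the weight obtained by moving $\bx_n$ up across $r_n+1$, and $\Psi f$ has the weight obtained by moving $\bx_1$ down across $r_1$. When a box $\bx$ crosses the integer $r$, the value $(f,f)$ is multiplied by $\phi(r)-\theta(\bx)$.
\item Let $\delta$ be the eigenvalue of $z_{i+1}-z_i$ on $f$. Put $\sigma_i=s_i$ if $r_i\not\equiv r_{i+1}\pmod m$, and $\sigma_i=s_i-k/\delta$ if $r_i\equiv r_{i+1}\pmod m$ and $\delta\neq0$. Then $\sigma_if$ has the weight obtained by exchanging the slots of $\bx_i$ and $\bx_{i+1}$. The value $(f,f)$ is multiplied by $1$ in the first case and by $1-k^2/\delta^2$ in the second.
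\end{enumerate}
\end{lemma}

\begin{proof}
The weights, and the factors in (a), are read off from \eqref{eq:relations} and its adjoint. In the second case of (b), the vectors $f$ and $\sigma_if$ have different weights and are therefore orthogonal. The factor follows from $(s_if,s_if)=(f,f)$.
\end{proof}

\subsection{Graded Hecke algebra and the interpolation polynomial}
On the subspace of an $H$-module where all $t_i$ act by $\zeta^j$, the $z_i$ and $S_n$ define an action of the graded Hecke algebra, in which $z_{i+1}s_i=s_iz_i+k$. Put
\[
\pi(\xi)=\prod_{i<i'}(\xi_{i'}-\xi_i),\qquad q(\xi,\eta)=\prod_{i<i'}(\xi_{i'}-\eta_i)=\sum_u q_u(\xi)\,q'_u(\eta).
\]
Every permutation $w\neq1$ has an index $i$ with $w(i)>i$. Hence
\begin{equation}\label{eq:interpolation}
q(\xi,w\xi)=\pi(\xi)\,\delta_{1,w},\qquad w\in S_n .
\end{equation}
This is the interpolation property of \cite[Lem.3.1]{vHvP26}, which goes back to \cite[Lem.3.9]{Opd95}. Our $q$ is the top double Schubert polynomial. Placing its two tensor factors on opposite sides of the symmetrizer gives the trivial-character case of the operators of \cite[\S3.2]{vHvP26}.

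\begin{lemma}\label{lem:transfer}
In the graded Hecke algebra,
\[
\sum_u q_u(z)\,E\,q'_u(z)=\prod_{i<i'}(z_{i'}-z_i+k).
\]
Consequently, if $f$ is a vector in $\Delta(\bmu)$ on which $t_i=\zeta^j$ and $z_i=\xi_i$ for all $i$, and $\pi(\xi)\neq0$, then
\begin{equation}\label{eq:diagonal}
(f,e_jf)=\frac1{n!}\prod_{i<i'}\Big(1+\frac{k}{\xi_{i'}-\xi_i}\Big)(f,f).
\end{equation}
\end{lemma}

\begin{proof}
Write $w^\circ$ for the permutation of the variables of $\bbC[z]$ by $w$. In the faithful polynomial representation, $s_i$ acts by $s_i^\circ+k(z_{i+1}-z_i)^{-1}(1-s_i^\circ)$. The image of $E$ consists of symmetric polynomials, so $E=\sum_w w^\circ\circ\gamma$ for a rational function $\gamma$. Only the longest element $w_0$ contributes to the coefficient of $w_0^\circ$, which gives $\gamma=\prod_{i<i'}\big(1+k/(z_{i'}-z_i)\big)$. By \eqref{eq:interpolation}, only the term $w=1$ survives in $\sum_uq_uEq'_u$, and it equals $\pi\gamma$. For \eqref{eq:diagonal}, apply the identity to $f$, pair with $f$, and use that the $z_i$ are self-adjoint.
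\end{proof}

\section{Detecting invariants}\label{sec:detecting}

In Sections \ref{sec:fixed} and \ref{sec:genuine} we fix $\bmu$ and $j\in\bbZ$, and we choose the representatives $b$ in $(j-m,j]$. For a box $\bx\in\mu^b$ in row $\rho$ and column $\kappa$, and for $r\in\bbZ$, let $a(\bx)$ be the number of boxes weakly below $\bx$ in its column, and put $d_r(\bx)=\kappa-\mu^r_\rho$. Here $\mu^r_\rho\geq0$ is the length of row $\rho$ of $\mu^r$. Our aim is to show that invariants are detected by the polynomial
\[
\calN_j(\bmu,c)=\prod_{j-m<b\leq j}\ \prod_{\bx\in\mu^b}\ \prod_{\substack{r>b\\ N_j(b,r)<a(\bx)}}\Big(\phi(r)-\phi(b)+k\big(d_r(\bx)-a(\bx)\big)\Big).
\]

\subsection{Invariants for fixed weights}\label{sec:fixed}
In this subsection $c\in\calP$ is \emph{generic}, meaning that $k,\phi(1),\dots,\phi(m-1)$ are algebraically independent over $\bbQ$.

Define the \emph{level} of a box in row $\rho$ of $\mu^b$ by $Q=j-b+m(\rho-1)$. Different rows have different levels. Numbering the boxes by increasing level, and from left to right within a row, gives a standard tableau. Let $v$ be the corresponding vector of Young's basis.

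We raise each box by its level, in stages $u=1,2,\dots$. Let $A_u$ be the set of boxes of level at least $u$. At the start of stage $u$, the set $A_{u-1}$ occupies the first $|A_{u-1}|$ slots, with $A_u$ at the end of this range. We carry $A_u$ past the boxes outside $A_{u-1}$, using $|A_u|(n-|A_{u-1}|)$ operators $\sigma_i$, and then apply $\Phi^{|A_u|}$. Let $\Theta$ be the product of all these operators, and put $f=\Theta v$. In the final configuration, the boxes of row $\rho$ have position $j+m(\rho-1)$, and the slots are ordered by decreasing level and from left to right within a row.

\begin{lemma}\label{lem:fixed}
For generic $c$, the vector $f$ is well defined, and $(f,e_jf)=C\,\calN_j(\bmu,c)$ with a constant $C>0$ that does not depend on $c$.
\end{lemma}

\begin{proof}
We first collect the factors given by Lemma \ref{lem:moves} and \eqref{eq:diagonal}. Let $\bx$ lie in row $\rho$ of $\mu^b$. Its passages across integers contribute
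\begin{equation}\label{eq:factor1}
\phi(r)-\phi(b)+k\,\ct(\bx),\qquad b<r\leq j+m(\rho-1).
\end{equation}
Let $\bx'$ lie in row $\rho'$ of $\mu^{b'}$ and have smaller level than $\bx$. The difference $\tau(\bx)-\tau(\bx')$ increases from just above $b-b'$ to just below $m(\rho-\rho')$. When the two positions differ by $mN$, the two $z$-eigenvalues differ by
\[
\delta_N=\phi(b'+mN)-\phi(b)+k\big(\ct(\bx)-\ct(\bx')\big),
\]
which is non-zero for $b'+mN>b$. Each multiple $mN$ that is crossed contributes $1-k^2/\delta_N^2$, and \eqref{eq:diagonal} contributes $1-k/\delta_{\rho-\rho'}$. The pair therefore contributes
\begin{equation}\label{eq:factor2}
\prod_{N\leq\rho-\rho'}\frac{\delta_N-k}{\delta_N}\prod_{N\leq\rho-\rho'-1}\frac{\delta_N+k}{\delta_N},
\end{equation}
where both products are restricted to $b'+mN>b$. These products are empty when the level of $\bx'$ is not smaller than that of $\bx$, so we may let $(\bx,\bx')$ run over all ordered pairs. Finally, two boxes of one row in columns $\kappa<\kappa'$ contribute $1+1/(\kappa'-\kappa)$ to \eqref{eq:diagonal}. These factors and $1/n!$ make up $C$.

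Now fix $b$ and $r>b$, and write $r=b'+mN$ with $b'\in(j-m,j]$. Then $N=N_j(b,r)\geq0$, and the upper bound in \eqref{eq:factor1} reads $N<\rho$. Record a factor $\phi(r)-\phi(b)+kg$ by the monomial $\omega^g$, with a minus sign if it is a denominator. Put $\nu=\mu^r$. Along row $\rho'$ of $\nu$ we have
\[
\sum_{\bx'}(\omega^{-1}-1)\,\omega^{-\ct(\bx')}=\omega^{\rho'-\nu_{\rho'}-1}-\omega^{\rho'-1}.
\]
By \eqref{eq:factor1} and \eqref{eq:factor2}, the box of $\mu^b$ in row $\rho$ and column $\kappa$ contributes nothing if $\rho\leq N$. Otherwise it contributes
\[
\omega^{\kappa-\rho}\Big(1+\sum_{\rho'=1}^{\rho-N}\big(\omega^{\rho'-\nu_{\rho'}-1}-\omega^{\rho'-1}\big)-\sum_{\rho'=1}^{\rho-N-1}\big(\omega^{\rho'-\nu_{\rho'}}-\omega^{\rho'}\big)\Big).
\]
The terms that do not involve $\nu$ cancel. In both cases the contribution is thus $F(\rho)-F(\rho-1)$, where
\[
F(\rho)=\sum_{\rho'=1}^{\rho-N}\omega^{(\kappa-\nu_{\rho'})-(\rho-\rho'+1)} .
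\]
Since $F(0)=0$, a column of height $h$ contributes $F(h)$. This is the sum of $\omega^{d_r(\bx)-a(\bx)}$ over the boxes $\bx$ of the column with $a(\bx)>N$, as required.
\end{proof}

\subsection{Removing the dependence on the weight}\label{sec:genuine}
The operator $\Theta$ involves the eigenvalues of the $z_i$, and its coefficients may have poles at special parameters. Let $X$ be obtained from $\Theta$ by replacing every $\sigma_i$ with $s_i$. This is a monomial in the $x_i$ times a permutation, so it depends neither on the weight nor on $c$.

\begin{lemma}\label{lem:replacement}
For generic $c$, we have $e_j\Theta v=e_jXv$.
\end{lemma}

\begin{proof}
By Young's rule, $e_j$ vanishes on $x^\lambda\otimes S^{\bmu}$ unless the entries of $\lambda$ can be placed in the boxes of $\bmu$ so that they increase weakly along rows, increase strictly down columns, and are congruent to $j-b$ modulo $m$ on $\mu^b$. Any such filling is at least $Q$ in every box. In degree $\sum Q(\bx)$, the idempotent $e_j$ therefore kills $x^\lambda\otimes S^{\bmu}$ unless $\lambda$ is a rearrangement of the levels.

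Expand $\Theta v$ by choosing, in each $\sigma_i$, either $s_i$ or the scalar. Every term lies in some $x^\lambda\otimes S^{\bmu}$ of that degree. Stage $u$ raises $|A_u|$ exponents by one, and each of them was at most $u-1$. Hence it increases $\sum\lambda_i^2$ by at most $(2u-1)|A_u|$, with equality at all stages for the term $Xv$.

For any other term, consider the first stage $u$ in which a scalar is chosen. At its start, the exponents equal to $u-1$ are those in the first $|A_{u-1}|$ slots. The permutation applied in this stage has length less than $|A_u|(n-|A_{u-1}|)$, so it cannot fill the last $|A_u|$ slots with these exponents. Thus $\sum\lambda_i^2<\sum Q(\bx)^2$ at the end, and $e_j$ kills the term.
\end{proof}

\begin{proposition}[Vanishing criterion]\label{prop:criterion}
For every $c\in\calP$, we have $(Xv,e_jXv)=C\,\calN_j(\bmu,c)$. In particular, if $e_jL(\bmu)=0$, then $\calN_j(\bmu,c)=0$.
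\end{proposition}

\begin{proof}
Both sides are polynomial in $c$. Since $e_j$ is a self-adjoint idempotent, they agree for generic $c$ by Lemmas \ref{lem:fixed} and \ref{lem:replacement}, and the generic parameters are Zariski dense. If $e_jL(\bmu)=0$, then $e_jXv$ lies in the radical of the form.
\end{proof}

\subsection{Simultaneous vanishing}
We start with two observations on a block $(b,r;a,d)$. Translating it by a multiple of $m$ affects neither its resonance nor the integers it excludes. Moreover, the numbers $N_j(b,r)$ for different $j$ differ by at most one. Hence
\begin{equation}\label{eq:enlarge}
\text{if $(b,r;a,d)$ excludes some integer, then $(b,r;a+1,d+1)$ covers by itself,}
\end{equation}
and these two blocks have the same resonance equation. Since $(a+1)(d+1)\leq 2ad+2$, the larger block has area at most $n$ unless $n\leq2ad+1$.

\begin{proposition}\label{prop:necessary}
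If $c\in\calP_p$ is aspherical for $W$, then one of the conditions of Theorem \ref{thm:a} holds.
\end{proposition}

\begin{proof}
Assume that (i) and (ii) fail, and choose $\bmu$ as in \eqref{eq:reduction}. For each $j\in\ell\bbZ$, Proposition \ref{prop:criterion} provides integers $b<r$ and a box $\bx\in\mu^b$, say in row $\rho$ and column $\kappa$, such that $a=a(\bx)$ and $d=d_r(\bx)$ satisfy
\[
\phi(r)-\phi(b)+k(d-a)=0,\qquad N_j(b,r)<a .
\]

Suppose that $r=b+mN$. Then $d\leq0$, and $a-d$ is the hook length of $\bx$. Hence $k=N/(a-d)$ with $1\leq N<a\leq a-d\leq n$, which is (i).

Suppose next that $r\not\equiv b\pmod m$ and $d\leq0$. Then $|\mu^b|\geq a$ and $|\mu^r|\geq\kappa-d\geq1-d$, so $a'=a+1-d$ satisfies $a<a'\leq n$. The block $(b,r;a',1)$ is resonant and covers by itself, which is (ii).

Therefore $(b,r;a,d)$ is a resonant block that excludes $j$. By the definitions of $a$ and $d$,
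\begin{equation}\label{eq:witness}
\mu^b\text{ contains a rectangle with $a+\rho-1$ rows and $d+\mu^r_\rho$ columns.}
\end{equation}
Since (ii) fails, \eqref{eq:enlarge} gives $n\leq2ad+1$.

From the blocks found in this way, choose a minimal covering family $(b_u,r_u;a_u,d_u)$, $u=1,\dots,s$. Write $n_u=a_ud_u$. The classes modulo $m$ that the $u$-th block does not exclude form the image of the interval $[b_u,\,r_u-m(a_u-1))$ in $\bbZ/m\bbZ$. Two such images are nested if their left ends are congruent, and also if their right ends are congruent. By minimality, the $b_u$ are pairwise incongruent modulo $m$, and so are the $r_u$. The components $\mu^{b_u}$ are thus distinct, and \eqref{eq:witness} gives $\sum n_u\leq n$.

As (ii) fails, two endpoints must be congruent. After renumbering and translating, we may assume that $r_1=b_2$. Then $\mu^{r_1}$ contains a rectangle with $a_2$ rows and $d_2$ columns. Apply \eqref{eq:witness} to the first block. If $\rho\leq a_2$, then $|\mu^{b_1}|\geq a_1(d_1+d_2)$, and if $\rho>a_2$, then $|\mu^{b_1}|\geq(a_1+a_2)d_1$. Consequently,
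\[
\sum_un_u+\min(a_1d_2,a_2d_1)\ \leq\ n\ \leq\ 2\min(n_1,n_2)+1 .
\]
This forces $s=2$, $n_1=n_2$, $n=2n_1+1$, and $\min(a_1d_2,a_2d_1)=1$. Hence $(a_2,d_2)=(d_1,a_1)$ and $\min(a_1,d_1)=1$, which is (iii).
\end{proof}

\section{Construction of aspherical modules}\label{sec:modules}

\subsection{Confined modules}
Throughout this subsection $k\neq0$. A \emph{wall} is a hyperplane of one of the forms
\[
\tau(\bx)=r\ \text{ with }\ \theta(\bx)=\phi(r),\qquad\quad
\tau(\bx)=\tau(\bx')\ \text{ with }\ \theta(\bx)-\theta(\bx')=\pm k .
\]
By Lemma \ref{lem:moves}, a move across a wall multiplies $(f,f)$ by zero. The set $\calC$ is cut out by walls.

\begin{definition}
A set $\Omega\subset\calC$ is \emph{confining} if it has the following properties:
\begin{enumerate}[(a)]
\item it is an intersection of open half-spaces bounded by walls;
\item it contains a lowest configuration;
\item each configuration in $\Omega$, or one move away from $\Omega$, has a weight of multiplicity at most one in $\Delta(\bmu)$.
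\end{enumerate}
\end{definition}

\begin{lemma}[Vanishing Lemma 1]\label{lem:vanishing1}
If $\Omega$ is confining, then $L(\bmu)$ is a direct sum of one-dimensional weight spaces, and each of its weights belongs to a configuration in $\Omega$.
\end{lemma}

\begin{proof}
Let $M\subset L(\bmu)$ be the sum of the generalized weight spaces of the configurations in $\Omega$. It is non-zero by (b), and its summands have dimension at most one by (c). Let $f\neq0$ lie in one of them.

If $r_i\equiv r_{i+1}\pmod m$, then $z_i$ and $z_{i+1}$ have different eigenvalues on $f$. Indeed, otherwise $s_if$ lies in the same generalized weight space, so that $s_if=\pm f$, and \eqref{eq:relations} gives $k=0$. Hence all the vectors $\Phi f$, $\Psi f$, and $\sigma_if$ are defined.

Let $f'$ be one of these vectors. If the corresponding move stays in $\Omega$, then $f'\in M$. If not, the move crosses a wall, so $(f',f')=0$. Distinct generalized weight spaces are orthogonal, so the form is non-degenerate on the one containing $f'$. That space has dimension at most one, whence $f'=0$. Thus $M$ is stable under $\Phi$, $\Psi$, and $G$, and $M=L(\bmu)$.
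\end{proof}

\begin{lemma}[Vanishing Lemma 2]\label{lem:vanishing2}
Let $\Omega$ be confining and let $j\in\bbZ$. Then $e_jL(\bmu)=0$, unless $\Omega$ contains a configuration whose positions all lie in $j+m\bbZ$ and increase strictly down columns.
\end{lemma}

\begin{proof}
Let $0\neq g\in e_jL(\bmu)$, and decompose $g=\sum g_\xi$ according to the eigenvalues $\xi$ of the $z_i$. All $t_i$ act on $g_\xi$ by $\zeta^j$. If $g_\xi\neq0$, then $\delta=\xi_{i+1}-\xi_i$ is non-zero by the previous proof, and the $\xi$-component of $s_ig=g$ reads
\[
(1-k/\delta)\,g_\xi=\sigma_i\,g_{s_i\xi}.
\]
So $g_{s_i\xi}\neq0$ unless $\delta=k$. Among the $\xi$ with $g_\xi\neq0$, choose one that maximizes $\sum_ii\,\mathrm{Re}(\xi_i/k)$. Then $\mathrm{Re}(\xi_i/k)$ is weakly increasing in $i$, since a descent could be exchanged. In particular, $\xi_{i'}-\xi_i\neq-k$ for all $i<i'$.

By Lemma \ref{lem:vanishing1}, the weight of $g_\xi$ belongs to a configuration in $\Omega$, whose positions lie in $j+m\bbZ$. If two vertically adjacent boxes had the same position, then the upper one would occupy an earlier slot $i$ than the slot $i'$ of the lower one, and we would have $\xi_{i'}-\xi_i=-k$.
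\end{proof}

\subsection{Modules attached to blocks}
Modules attached to rectangles are known from \cite{EM05,Gan06} and \cite[Lem.3.3]{DG10}. Condition (iii) requires one additional box, which separates two boxes of equal charge.

\begin{proposition}\label{prop:sufficient}
If $c\in\calP_p$ satisfies one of the conditions of Theorem \ref{thm:a}, then it is aspherical for $W$.
\end{proposition}

\begin{proof}
The group $S_n$ and the groups $G(m,p,n')$ with $n'\leq n$ are stabilizers of points for $W$. By Theorem \ref{thm:BE}, condition (i) is therefore sufficient. It also follows that we may take $n$ equal to the total area in case (ii), and $n=2ad+1$ in case (iii).

Let $Z$ be the affine subspace of $\calP$, not merely of $\calP_p$, on which the given blocks are resonant. We will exhibit a $\bmu$ such that, on a Zariski-dense subset of $Z$, there is a confining set $\Omega$ with the following property:
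\begin{equation}\label{eq:trapped}
\parbox{0.82\textwidth}{for each of the blocks $(b,r;a,d)$, some column of $\bmu$ has $a$ boxes that lie in the interval $(b,r)$ in every configuration of $\Omega$.}
\end{equation}
Lemma \ref{lem:vanishing2} then gives $e_jL(\bmu)=0$ for every $j$ that is excluded by one of the blocks, hence for all $j\in\ell\bbZ$. By \eqref{eq:closed}, this remains true on all of $Z$, and in particular at $c$. So \eqref{eq:reduction} will complete the proof.

To check multiplicities, we use the following remark. Suppose that any two charges that differ by an integer are equal. If two configurations have the same weight, then the boxes in slot $i$ have positions $r_i\equiv r'_i\pmod m$ and charges that differ by the integer $(r_i'-r_i)/m$. Hence the two configurations differ by a permutation of boxes of equal charge.

\emph{Case (ii).} Let the blocks be $(b_u,r_u;a_u,d_u)$. Since the endpoints are pairwise incongruent, the functions $k$ and $\phi(b_u)-\phi(b_1)$, $u>1$, are independent coordinates on $Z$. We work at points of $Z$ where their values are algebraically independent.

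Let $\mu^{b_u}$ be the rectangle with $a_u$ rows and $d_u$ columns, with representative $b_u$, and let the other components be empty. Two charges differ by an integer only when the boxes lie on the same diagonal of the same component, and then they are equal. The order of the boxes on a diagonal is prescribed in $\calC$. By Theorem \ref{thm:weights}, all weights of $\Delta(\bmu)$ thus have multiplicity one.

The bottom right box of $\mu^{b_u}$ has charge $\phi(r_u)$ by resonance. Let $\Omega\subset\calC$ be defined by requiring, for every $u$, that $\tau<r_u$ on this box. Then $\Omega$ is confining and satisfies \eqref{eq:trapped}.

\emph{Case (iii).} Put $h=ad$. Let $\eps=1$ if $a=1$ and $\eps=-1$ otherwise, so that $d-a=\eps(h-1)$. The resonance equations are
\[
\phi(r)=\phi(b)-k\eps(h-1),\qquad\phi(r')=\phi(b).
\]
The second one shows that $r'\not\equiv b\pmod m$. So $b,r,r'$ are pairwise incongruent and $k$ is non-constant on $Z$. We work at points of $Z$ where $k\notin\bbQ$.

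If $\eps=1$, let $\mu^b$ be a row of length $h+1$ and $\mu^r$ a column of length $h$. If $\eps=-1$, transpose both. Use the representatives $b$ and $r$, and let the other components be empty. Starting from the corner, name the boxes of $\mu^b$ as $\alpha_0,\dots,\alpha_h$, and those of $\mu^r$ as $\beta_{h-1},\dots,\beta_0$. Then
\[
\theta(\alpha_i)=\phi(b)-k\eps i,\qquad\theta(\beta_i)=\theta(\alpha_i).
\]
Writing a box for its $\tau$-value, let $\Omega$ be given by
\[
b<\alpha_0<\dots<\alpha_h<\beta_{h-1}<\dots<\beta_0<r',\qquad\alpha_{h-1}<r<\beta_{h-1}.
\]
All of these inequalities come from walls. The set $\Omega$ lies in $\calC$, contains the lowest configurations, and satisfies \eqref{eq:trapped}.

It remains to check multiplicities. Let $\tau$ be in $\Omega$ or one move away from it. Any other configuration with the same weight arises by exchanging the values of $\alpha_i$ and $\beta_i$ for a non-empty set of indices $i<h$. For the result to lie in $\calC$, each such index must satisfy
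\[
\tau(\beta_i)<\tau(\alpha_h)\qquad\text{and}\qquad\tau(\alpha_i)>r .
\]
Both inequalities fail on $\Omega$, and they are bounded by different hyperplanes, so a single move cannot make both true. By Theorem \ref{thm:weights}, the weight of $\tau$ has multiplicity at most one. Hence $\Omega$ is confining.
\end{proof}

Propositions \ref{prop:necessary} and \ref{prop:sufficient} together prove Theorem \ref{thm:a}.

\begin{example}\label{exa:D}
For the Weyl group $G(2,2,n)$ of type $D_n$, we have $\ell=1$ and $\phi(r)=r/2$. There are only two classes modulo $m$, so condition (iii) cannot hold, and a family as in (ii) consists of one block. A block with $r-b=2N+1$ covers precisely when $a\geq N+2$. The aspherical values of $D_n$ are therefore the fractions in (i) together with
\[
k=\frac{2N+1}{2(a-d)},\qquad 0\leq N\leq a-2,\quad d\geq1,\quad a\neq d,\quad ad\leq n .
\]
For $n=3$ these are the values of $S_4$, as they should be. Values outside the interval $(0,1)$ first appear for $n=6$, namely $k=-\frac12$ and $k=\frac32$.
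\end{example}

\section{Properties of the aspherical locus}\label{sec:properties}

Up to translation by $m\bbZ$, only finitely many blocks of area at most $n$ exclude an integer. By Theorem \ref{thm:a}, the aspherical locus is thus a finite union of affine subspaces of $\calP_p$. Each is either a hyperplane $k=N/M$ or is cut out by the resonance equations of a family of blocks. No resonance equation holds identically on $\calP_p$. The following three statements make up Theorem \ref{thm:b}.

\begin{proposition}
Every irreducible component of the aspherical locus has codimension one or two.
\end{proposition}

\begin{proof}
It suffices to show that the subspace given by a family as in (ii) with at least three blocks, each of which excludes some integer, lies in an aspherical hyperplane. This follows from \eqref{eq:enlarge} unless $n\leq2ad+1$ for all of the blocks. In the remaining case $n=3$, and there are three blocks of area one.

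One of them, say $(b,r;1,1)$, excludes $w\geq p/3$ of the $p$ classes in $\ell\bbZ/m\bbZ$, and these classes are consecutive. Its translates by $0,w\ell,\dots,(\lceil p/w\rceil-1)w\ell$ form a covering family of at most three blocks. They all have the resonance equation $\phi(r)=\phi(b)$. This equation forces $r\not\equiv b\pmod\ell$, so their endpoints are pairwise incongruent modulo $m$. The whole hyperplane $\phi(r)=\phi(b)$ is therefore aspherical.
\end{proof}

\begin{proposition}
Let $m=4p$ with $p\geq4$, and let $n=2h+1\geq3$. The subspace $Z\subset\calP_p$ of codimension two defined by
\[
\phi(1)+hk=0,\qquad\phi(m-1)-\phi(2)+(h-1)k=0
\]
is an irreducible component of the aspherical locus.
\end{proposition}

\begin{proof}
These are the resonance equations of $(0,1;1,h+1)$ and $(2,m-1;1,h)$. The first block excludes every class but $0$, and the second excludes $0$. So $Z$ is aspherical by (ii).

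The functions $k$ and $\phi(2)$ are coordinates on $Z$. Choose $c\in Z$ at which $1$, $k$, and $\phi(2)$ are linearly independent over $\bbQ$. Comparing coefficients, we find that the blocks resonant at $c$ are
\[
(b,b+1;a,a+h)\ \text{ with }\ b\equiv0\ (\mathrm{mod}\ 4),\qquad
(b,b+m-3;a,a+h-1)\ \text{ with }\ b\equiv2\ (\mathrm{mod}\ 4).
\]
Area at most $n$ forces $a=1$. Conditions (i) and (iii) fail at $c$, the latter because all lower endpoints are even and all upper endpoints are odd.

A family of total area at most $n$ contains at most one block of the first kind, and that block does not exclude $b$. It contains at most three blocks of the second kind, each of which excludes exactly one of the $p\geq4$ classes. A covering family must therefore contain both kinds. Hence every subspace of Theorem \ref{thm:a} that passes through $c$ is contained in $Z$.
\end{proof}

\begin{example}
For $G(20,10,3)$, we have $\ell=2$. Write $\phi(r)=r/20$ for even $r$ and $\phi(r)=r/20+\eta$ for odd $r$. We claim that
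\[
(k,\eta)=\big(-\tfrac45,\tfrac34\big)
\]
is an isolated aspherical point. It is aspherical because $(0,1;1,2)$ and $(3,18;1,1)$ are resonant, cover, and have incongruent endpoints.

With $g=d-a$, a block is resonant at this point precisely when
\[
r-b=\begin{cases}
16g & \text{if $b$ and $r$ have the same parity};\\
16g-15 & \text{if $b$ is even and $r$ is odd};\\
16g+15 & \text{if $b$ is odd and $r$ is even}.
\end{cases}
\]
Since $r>b$, we have $g\geq0$, so all resonant blocks of area at most three have $a=1$. Those of area two or three contain an even integer in $[b,r)$, and hence do not cover by themselves. Those of area one have $b$ odd and $r=b+15$. Each of them excludes three of the ten even classes, so three of them do not cover, and no two of them satisfy (iii). Condition (i) fails as well. Every family that gives a subspace through our point thus consists of a block of area one and a block of area two. The first determines $\eta$, and the second then determines $k$.
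\end{example}

\begin{remark}
The list in Theorem \ref{thm:a} is not claimed to be irredundant. The proofs apply to all $n\geq1$ and $c\in\calP_p$. For $n=2$ and even $p$, however, the group has one further parameter, which is not treated here. Neither are the exceptional complex reflection groups.
\end{remark}

\begin{thebibliography}{GGOR03}

\bibitem[BET24]{BET24} G.~Bellamy, P.~Etingof, and D.~Thompson, \emph{Pull-back and push-forward functors for holonomic modules over Cherednik algebras}, arXiv:2402.18210.

\bibitem[BE09]{BE09} R.~Bezrukavnikov and P.~Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. \textbf{14} (2009).

\bibitem[BL21]{BL21} R.~Bezrukavnikov and I.~Losev, \emph{Etingof's conjecture for quantized quiver varieties}, Invent. Math. \textbf{223} (2021); arXiv:1309.1716.

\bibitem[DG10]{DG10} C.~Dunkl and S.~Griffeth, \emph{Generalized Jack polynomials and the representation theory of rational Cherednik algebras}, Selecta Math. \textbf{16} (2010); arXiv:1002.4607.

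\bibitem[DO03]{DO03} C.~Dunkl and E.~Opdam, \emph{Dunkl operators for complex reflection groups}, Proc. London Math. Soc. \textbf{86} (2003).

\bibitem[Eti12]{Eti12} P.~Etingof, \emph{Symplectic reflection algebras and affine Lie algebras}, Mosc. Math. J. \textbf{12} (2012); arXiv:1011.4584.

\bibitem[EG02]{EG02} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002).

\bibitem[EM05]{EM05} P.~Etingof and S.~Montarani, \emph{Finite dimensional representations of symplectic reflection algebras associated to wreath products}, Represent. Theory \textbf{9} (2005).

\bibitem[Gan06]{Gan06} W.~L.~Gan, \emph{Reflection functors and symplectic reflection algebras for wreath products}, Adv. Math. \textbf{205} (2006).

\bibitem[GGOR03]{GGOR03} V.~Ginzburg, N.~Guay, E.~Opdam, and R.~Rouquier, \emph{On the category $\calO$ for rational Cherednik algebras}, Invent. Math. \textbf{154} (2003).

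\bibitem[GS05]{GS05} I.~Gordon and J.~T.~Stafford, \emph{Rational Cherednik algebras and Hilbert schemes}, Adv. Math. \textbf{198} (2005).

\bibitem[Gri10]{Gri10} S.~Griffeth, \emph{Orthogonal functions generalizing Jack polynomials}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem[vHvP26]{vHvP26} M.~van Horssen and M.~van Pruijssen, \emph{An elementary approach to non-symmetric shift operators and their $q$-analogs}, arXiv preprint, February 2026.

\bibitem[Opd95]{Opd95} E.~Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. \textbf{175} (1995).

\bibitem[Web19]{Web19} B.~Webster, \emph{Representation theory of the cyclotomic Cherednik algebra via the Dunkl--Opdam subalgebra}, New York J. Math. \textbf{25} (2019).

\end{thebibliography}

\end{document}
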